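\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem*{defnintro}{Definition}
\newtheorem*{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{remark}
\newtheorem{question}{Open Problem}

\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumerate-(i)}{\begin{enumerate}[label={\upshape (\roman*)}, leftmargin=2pc]}{\end{enumerate}}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Emb}{\mathsf{Emb}}
\newcommand{\Gen}{\mathsf{Gen}}
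\newcommand{\iso}{\cong_{\mathsf{LO}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rest}{\!\restriction\!}

\begin{document}

\title{Generic Knots and Borel Reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 54E52, 57K10, 57M30}

\begin{abstract}
We study the classification of wild knots from the point of view of Baire category. On an explicit dense $G_\delta$ set of embeddings of the circle in $S^3$, we prove that two knots are equivalent exactly when each admits finite approximations by the other. In the opposite direction, no non-meager Borel set of knots can be classified by countable structures or by actions of CLI groups. Together, these results show that the potential Borel class of generic knot equivalence is exactly $\mathbf{\Pi}^0_3$.
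\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A knot is a simple closed curve in $S^3$, and two knots are equivalent if a homeomorphism of $S^3$ carries one onto the other. Tame knots fall into countably many classes. Once wild knots are admitted, the difficulty of the classification problem is measured by Borel reducibility $\leq_B$. Kulikov \cite{Kul17} placed knot equivalence strictly above isomorphism $\iso$ of countable linear orders, so that knots cannot be classified by countable structures. Iannella, Marcone, Motto Ros and Weinstein \cite{IMMW23} repaired his reduction of $\iso$, and related convex embeddability of linear and circular orders to subarcs and subknots. Knot complements, like all non-compact $3$-manifolds, can instead be classified by countable structures \cite{IW26}.

These results on knots are lower bounds, obtained by coding into families designed for the purpose. They leave open what happens for a typical knot. Milnor \cite{Mil64} showed that typical knots are wild, in the sense of Baire category on the Polish space $\Emb$ of embeddings of the circle $\T$. Generic versions of classification problems are central in ergodic theory and operator theory \cite{FW04,KS01}. Here we treat the generic problem for knots, from above and from below. We write $K_f$ for the image of $f\in\Emb$, and $f\equiv g$ when $K_f$ and $K_g$ are equivalent.

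\begin{defnintro}
Given $f,g\in\Emb$, we set $f\sqsubseteq g$ if for every $\e>0$ there are $r>0$ and a homeomorphism $h$ of $\T$ with the following property. For every compact $C\subseteq S^3\setminus K_f$ there is a homeomorphism $\varphi$ of $S^3$ such that $\varphi(C)\cap K_g=\emptyset$ and
\[
d(p,f(t))\leq r\implies d\big(\varphi(p),g(h(t))\big)<\e .
\]
\end{defnintro}

The maps $\varphi$ need not send $K_f$ to $K_g$, they can be taken to be piecewise linear, and no compatibility between them is required. Thus $f\sqsubseteq g$ only speaks about finite stages of the two knots. Our first result classifies generic knots in these terms (Theorem~\ref{thm:classification} and Corollary~\ref{cor:upper}).

\begin{thmintro}
There is a dense $G_\delta$ set $\Gen\subseteq\Emb$ such that for all $f,g\in\Gen$
\[
f\equiv g\iff f\sqsubseteq g\ \text{ and }\ g\sqsubseteq f.
\]
In particular, the restriction of $\equiv$ to $\Gen$ is potentially $\mathbf{\Pi}^0_3$.
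\end{thmintro}

The criterion fails for arbitrary knots, since $\equiv$ is not Borel. General principles \cite[\S 7.3]{BK96} show that $\equiv$ is Borel on some comeager set, but they give neither a criterion nor a bound on the Borel rank.

We then show that discarding a further meager set never leads to a classification of one of the usual kinds (Corollaries~\ref{cor:c0} and~\ref{cor:cli}).

\begin{thmintro}
Let $\mathcal A\subseteq\Emb$ be a non-meager Borel set.
\begin{enumerate-(a)}
\item The relation $c_0$ is Borel reducible to ${\equiv}\rest\mathcal A$, via knots whose complements are all homeomorphic. Hence ${\equiv}\rest\mathcal A$ is not classifiable by countable structures.
\item The relation ${\equiv}\rest\mathcal A$ is not classifiable by actions of CLI groups. In particular, it is not classifiable by actions of abelian or locally compact Polish groups.
\end{enumerate-(a)}
\end{thmintro}

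The two theorems meet at the level of potential complexity (Corollary~\ref{cor:exact}).

\begin{thmintro}
On every non-meager Borel subset of $\Gen$, knot equivalence is potentially $\mathbf{\Pi}^0_3$, is not potentially $\mathbf{\Sigma}^0_3$, and is $\leq_B$-incomparable with $\iso$.
\end{thmintro}

So the two sources of complexity found in \cite{Kul17} behave in opposite ways. Turbulence occurs in every non-meager Borel set, whereas no reduction of $\iso$ can take its values in $\Gen$. We do not decide whether equivalence of \emph{all} knots is complete among orbit equivalence relations.

Our main tool is a configuration that we call a necklace: a cycle of local knots enclosed between two hyperbolic shells. Using the positions of local knots as invariants modulo null sequences is Kulikov's idea \cite{Kul17}, and nested solid tori with nontrivial shells go back to Bing \cite{Bin56}. The lower bounds combine these with a fusion argument in the style of Mycielski \cite{Myc64}, with JSJ theory, and with the obstruction of Lupini and Panagiotopoulos \cite{LP18}. The upper bound rests on a controlled uniqueness result for necklaces (Lemma~\ref{lem:gluing}), which lets us glue unrelated approximations without losing continuity at the knot.

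The paper is organized as follows. Section~\ref{sec:prelim} collects background from descriptive set theory and $3$-manifold topology. Section~\ref{sec:necklaces} introduces necklaces and the set $\Gen$. The lower bounds are proved in Section~\ref{sec:lower} and the classification in Section~\ref{sec:upper}. The last section lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Borel reducibility}

Our general references are \cite{Kec95,Gao09}. We write $E\leq_B F$ if there is a Borel map $\Phi$ with $x\mathrel{E}y\iff\Phi(x)\mathrel{F}\Phi(y)$. The relation $E$ is \textbf{classifiable by countable structures} if $E\leq_B{\iso}$. The relation $\iso$ is not Borel \cite{FS89}. A Polish group is \textbf{CLI} if it has a complete left-invariant compatible metric, and $E$ is \textbf{classifiable by CLI actions} if it Borel reduces to the orbit equivalence relation of a continuous action of such a group.

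Given a Borel class $\Gamma$, we say that $E$ is \textbf{potentially} $\Gamma$ if it belongs to $\Gamma$ in the square of some Polish topology with the same Borel sets. This property passes downward under $\leq_B$.

The relation $c_0$ on $\R^\N$ holds of $x,y$ when $x_n-y_n\to0$. It Borel reduces to its restriction to sequences with values in $[0,1/2]$, via
\[
x\mapsto\big(\tfrac12\min\{1,\max\{0,x_n-j\}\}\big)_{(n,j)\in\N\times\Z}.
\]

\begin{thm}\label{thm:c0facts}
The relation $c_0$ is not classifiable by countable structures, and it is not potentially $\mathbf{\Sigma}^0_3$.
\end{thm}

The first part is due to Hjorth \cite{Hjo00}. The second holds because $E_0^\N\leq_B c_0$ and $E_0^\N$ is not potentially $\mathbf{\Sigma}^0_3$ \cite{HK97,HKL98}.

Let a Polish group $G$ act continuously on a Polish space $X$. We call $y$ a \textbf{Becker limit} of $x$ if $g_n\cdot x\to y$ for some sequence with $g_mg_n^{-1}\to1$ as $m,n\to\infty$. In the language of \cite{LP18}, $y$ is then Becker embeddable into $x$.

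\begin{thm}[\cite{LP18}]\label{thm:LP}
If $E^X_G$ is classifiable by CLI actions, then there is an invariant dense $G_\delta$ set $X_0\subseteq X$ with this property: if $x,y\in X_0$ and $y$ is a Becker limit of $x$, then $x$ and $y$ lie in the same orbit.
\end{thm}

\begin{cor}\label{cor:LPlocal}
If $E^X_G\rest A$ is classifiable by CLI actions for some non-meager Borel $A\subseteq X$, then some non-meager $G_\delta$ set $X_0$ has the property in Theorem~\ref{thm:LP}.
\end{cor}

\begin{proof}
Choose a nonempty open $O$ and a meager $F_\sigma$ set $D\supseteq O\setminus A$. Let $X'$ consist of those $x\in G\cdot O$ such that $g\cdot x\notin D$ for comeager many $g$. This is an invariant $G_\delta$ set, dense in $G\cdot O$. For $x\in X'$ the set $\{g\mid g\cdot x\in A\}$ is non-meager, so $E^X_G\rest X'\leq_B E^X_G\rest A$ by large-section uniformization \cite[Theorem 18.6]{Kec95}. Now apply Theorem~\ref{thm:LP} to $X'$.
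\end{proof}

\subsection{Knots, tubes and patterns}

Let $\T=\R/\Z$. The letter $d$ denotes the usual metrics on $\T$ and $S^3$, and the associated uniform metrics. The set $\Emb$ of embeddings $\T\to S^3$ is a dense $G_\delta$ in $C(\T,S^3)$. We put $M_f=S^3\setminus K_f$. The relation $\equiv$ is induced by the action
\[
(\varphi,h)\cdot f=\varphi fh^{-1}
\]
of $\Homeo(S^3)\times\Homeo(\T)$, and $f\mapsto K_f$ reduces it to the relation $\equiv_{\mathrm{Kn}}$ of \cite{Kul17,IMMW23}.

Submanifolds are smooth, possibly with corners. We use freely the fact that homeomorphisms of $3$-manifolds can be approximated by diffeomorphisms \cite{Moi77,Mun60}.

Let $D$ be the closed unit disk, let $V=D\times\T$, and let $\theta\colon V\to\T$ be the projection. A \textbf{tube} is a smooth embedding $\tau\colon V\to S^3$. Its \textbf{slice} over an arc $I$ is $\tau(D\times I)$. The \textbf{drift} of a map $\pi\colon V\to V$ is $d(\theta\pi,\theta)$, and that of a loop $\gamma\colon\T\to V$ is $d(\theta\gamma,\id)$. A \textbf{pattern} is a smooth embedding $V\to\Int V$ of drift less than $1/4$. In particular, it has winding number one.

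A compact $3$-manifold is called \textbf{hyperbolic} if its interior has a complete hyperbolic metric of finite volume.

\begin{lem}\label{lem:hyppattern}
There are patterns $\pi$ of arbitrarily small drift with $V\setminus\Int\pi(V)$ hyperbolic.
\end{lem}

\begin{proof}
By \cite{Mye93} and \cite{Thu82}, the core of $V$ is homotopic to a knot with hyperbolic exterior in $V$. Parametrize a tubular neighborhood of this knot by an embedding $V\to\Int V$ homotopic to the identity, and lift it to the $n$-fold cyclic cover of $V$. The exterior of the lift is a finite cover of a hyperbolic manifold. After identifying the cover with $V$, the drift is $O(1/n)$.
\end{proof}

\subsection{Knot exteriors}

For a solid torus $T\subseteq S^3$ let $\Ext T=S^3\setminus\Int T$. We call $T$, or a tube with image $T$, \textbf{knotted} if $\Ext T$ is not a solid torus. We say that $T$ \textbf{surrounds} $f$ if $K_f\subseteq\Int T$ and $f$ generates $H_1(T)$. In that case every solid torus $T'\subseteq T$ with $K_f\subseteq\Int T'$ also surrounds $f$.

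If $T'\subseteq\Int T$ has winding number $\pm1$, then both boundary tori of $T\setminus\Int T'$ inject in homology, and hence in $\pi_1$. So if $T$ is knotted, then $T'$ is knotted and $\partial T$ is incompressible in $\Ext T'$.

Let $Y$ be the exterior of a knotted solid torus. A \textbf{piece} of $Y$ is a compact connected $3$-submanifold bounded by tori which are incompressible in $Y$. A piece with connected boundary is itself a nontrivial knot exterior, and we call it a \textbf{subexterior}. Recall that a compressible torus in $Y$ either bounds a solid torus in $Y$ or lies in a ball. For JSJ decompositions we refer to \cite{JS79,Joh79}, and to \cite{Bud06} for the case of knots. The following facts are standard.

\begin{lem}\label{lem:facts}
\begin{enumerate-(a)}
\item\label{facts-a} If $X,X'$ are subexteriors of $Y$ and some subexterior is isotopic into each of them, then $X\cap X'\neq\emptyset$.
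\item\label{facts-b} Let $W\subseteq\Int Y$ be an open set in which every sphere bounds a ball. If $W$ contains a hyperbolic piece $S$ and an incompressible torus $\Theta$, then an isotopy compactly supported in $W$ moves $\Theta$ off $S$.
\item\label{facts-c} Every hyperbolic piece is isotopic to a JSJ piece of $Y$. If it has two boundary tori, then no essential loop on one side of it is freely homotopic in $Y$ to a loop on the other side.
\end{enumerate-(a)}
\end{lem}

\begin{proof}
\ref{facts-a} The torus $\partial X$ splits $\pi_1(Y)$ as an amalgam over $\Z^2$, so conjugates of the two factors have abelian intersection. The group of a subexterior is not abelian.

\ref{facts-b} Remove the trivial circles of $\Theta\cap\partial S$ by pushing across balls. What is left of $\Theta$ in $S$ is a torus or a union of incompressible annuli, and these are boundary parallel in $S$.

\ref{facts-c} The first part follows from uniqueness of the JSJ decomposition. The second follows from Bass--Serre theory, because conjugates of the groups of two different cusps intersect trivially.
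\end{proof}

\section{Necklaces}\label{sec:necklaces}

\subsection{A dense $G_\delta$ set of knots}

\begin{defn}\label{def:necklace}
A \textbf{necklace} with $m\geq3$ beads consists of solid tori $T^0\supseteq T^1\supseteq T^2\supseteq T^3$ in $S^3$, each lying in the interior of the previous one with winding number one, and of disjoint balls $O_j\subseteq\Int T^1$, for $j\in\Z/m$, such that:
\begin{enumerate-(i)}
\item $T^0$ is knotted, and the shells $S^-=T^0\setminus\Int T^1$ and $S^+=T^2\setminus\Int T^3$ are hyperbolic;
\item $T^2$ passes through the balls $O_j$ in cyclic order, meeting each in a tubular neighborhood of a spanning arc, and $T^2\cup\bigcup_jO_j$ is a solid torus concentric with $T^1$;
\item each \textbf{bead} $B_j=\overline{O_j\setminus T^2}$ is the exterior of a chiral hyperbolic knot;
\item\label{neck-unique} the beads are pairwise non-homeomorphic, and none is homeomorphic to a JSJ piece of $\Ext T^0$.
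\end{enumerate-(i)}
We denote by $A_j$ the annulus of $\partial T^2$ which runs from $O_j$ to $O_{j+1}$.
\end{defn}

Thus $T^2$ is obtained by tying $m$ local knots in the core of $T^1$. Push the beads slightly off $T^2$, and let $Q$ be the closure of what remains of $T^1\setminus T^2$. Then $Q$ is the product of a circle with a sphere with $m+2$ holes. The JSJ pieces of $\Ext T^3$ are those of $\Ext T^0$, together with $S^-$, $Q$, the beads and $S^+$. By~\ref{neck-unique}, exactly one of them is homeomorphic to $B_j$.

\begin{lem}\label{lem:neckpattern}
Fix $\Lambda=\{a_j\mid j\in\Z/m\}\subseteq\T$, indexed in cyclic order with $m\geq3$. Fix also $\eta>0$ and finitely many knotted tubes. There are patterns $\pi^1,\pi^2,\pi^3$ such that $\pi^1(V)\subseteq\{(z,t)\mid |z|<1/2\}$, the composite $\beta=\pi^1\pi^2\pi^3$ has drift less than $\eta$, and for each given tube $\tau$ the tori
\[
\tau(V)\supseteq\tau\pi^1(V)\supseteq\tau\pi^1\pi^2(V)\supseteq\tau\beta(V)
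\]
form a necklace. The sets $\tau^{-1}(B_j)$ and $\tau^{-1}(A_j)$ do not depend on $\tau$, and their $\theta$-coordinates are within $\eta$ of $a_j$ and of $[a_j,a_{j+1}]$, respectively.
\end{lem}

\begin{proof}
Take $\pi^1,\pi^3$ from Lemma~\ref{lem:hyppattern}. For $\pi^2$ take a thin tube around the core of $V$, with a local knot tied in a small ball about each point $(0,a_j)$. Infinitely many twist knots are chiral and hyperbolic, with pairwise distinct Alexander polynomials. So the local knots can be chosen to satisfy~\ref{neck-unique} for all the given tubes.
\end{proof}

\begin{defn}
Let $f\in\Emb$ and $r>0$.
\begin{enumerate-(a)}
\item A tube $\tau$ is an \textbf{$r$-tube for $f$} if $\tau(V)$ surrounds $f$, $d(\tau,f\theta)<r$, and $\tau^{-1}f$ has drift less than $r$.
\item A necklace is a \textbf{$(\Lambda,r)$-necklace for $f$} if $T^3$ surrounds $f$, and the sets $T^0$, $B_j$ and $A_j$ lie in the open $r$-neighborhoods of $K_f$, $f(a_j)$ and $f([a_j,a_{j+1}])$, respectively.
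\end{enumerate-(a)}
We let $\Gen$ be the set of those $f$ which have an $r$-tube and a $(\Lambda,r)$-necklace for every $r>0$ and every finite $\Lambda\subseteq\Q/\Z$ with at least three points.
\end{defn}

\begin{prop}
$\Gen$ is a dense $G_\delta$ subset of $\Emb$.
\end{prop}

\begin{proof}
For fixed $\Lambda$ and $r$ the condition on $f$ is open. For density, approximate a given loop by a smooth nontrivial knot, and take a thin tube $\tau$ around it. Apply Lemma~\ref{lem:neckpattern} with $\eta$ small. The smooth knot $t\mapsto\tau\beta(0,t)$ is close to the given loop and satisfies the condition.
\end{proof}

\subsection{Rigidity}

\begin{lem}\label{lem:rigid}
Fix a necklace, and let $Y$ be the exterior of a knotted solid torus.
\begin{enumerate-(a)}
\item\label{rigid-a} Let $e_1,e_2\colon\Ext T^3\to\Int Y$ be smooth embeddings onto subexteriors whose intersection contains a subexterior. Then $e_1(B_j)$ and $e_2(B_j)$ are isotopic in $Y$. In particular, they intersect.
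\item\label{rigid-b} Suppose that $\Ext T^3\subseteq\Int Y$ is a subexterior. Let $R$ be a subexterior whose boundary contains a loop freely homotopic in $Y$ to a meridian of $T^2$. Then a bead, or $\Ext T^1$, is isotopic into $R$.
\end{enumerate-(a)}
\end{lem}

\begin{proof}
\ref{rigid-a} By Lemma~\ref{lem:facts}\ref{facts-b} we can isotope $e_1(\partial T^3)$ off $e_2(S^+)$. The images of $e_1$ and $e_2$ then have disjoint boundaries, so they are disjoint or nested. By Lemma~\ref{lem:facts}\ref{facts-a} they are nested. Say the first lies in the second; the other case is symmetric. Then $e_1(B_j)$ is isotopic to a JSJ piece of $e_2(\Ext T^3)$, which can only be $e_2(B_j)$. The last assertion is again Lemma~\ref{lem:facts}\ref{facts-a}.

\ref{rigid-b} Move $\partial R$ off $S^-$, $S^+$ and the pushed-off beads, one at a time, using Lemma~\ref{lem:facts}\ref{facts-b}. By Lemma~\ref{lem:facts}\ref{facts-c} it cannot end up beyond $S^-$ or $S^+$, so it lies in $Q$. There it is isotopic to a vertical torus over a closed curve which bounds no disk. The side of this torus away from $\partial Y$ contains a bead or $\Ext T^1$.
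\end{proof}

\begin{prop}\label{prop:pinned}
Suppose that every neighborhood of $K_f$ contains a knotted solid torus surrounding $f$, and let $\Psi\in\Homeo(M_f)$. Consider necklaces with $T^3$ surrounding $f$. If $T^0$ lies in a sufficiently small neighborhood of $K_f$, then $\Psi(B_j)\cap B_j\neq\emptyset$ for every $j$.
\end{prop}

\begin{proof}
Let $X_0$ be the exterior of a knotted solid torus surrounding $f$, and suppose that $T^0$ misses $X_0\cup\Psi^{-1}(X_0)$. If $\Psi(B_j)\cap B_j=\emptyset$, we can replace $\Psi$ by a nearby diffeomorphism with the same two properties. Take a solid torus $U$ surrounding $f$ and missing both $\Ext T^3$ and $\Psi(\Ext T^3)$. The torus $\partial T^3$ is incompressible in $M_f$, and so is its image. Thus Lemma~\ref{lem:rigid}\ref{rigid-a} applies in $\Ext U$ to the inclusion and to $\Psi$, whose images both contain $X_0$. This is a contradiction.
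\end{proof}

\section{Anti-classification on non-meager sets}\label{sec:lower}

Both lower bounds come from one construction. For an orientation-preserving diffeomorphism $u$ of $\T$, define $\hat u\colon V\to V$ by $\hat u(z,t)=(z,u(t))$.

\begin{thm}\label{thm:family}
Let $\mathcal A\subseteq\Emb$ be a non-meager Borel set, and let $F_1,F_2,\dots$ be nonempty finite sets of orientation-preserving diffeomorphisms of $\T$. There is a continuous map $x\mapsto f_x$ from $\prod_kF_k$ to $\mathcal A$ such that for all $x,y$:
\begin{enumerate-(a)}
\item\label{fam-a} the complements of $f_x$ and $f_y$ are homeomorphic;
\item\label{fam-b} $f_x\equiv f_y$ if and only if $(y_kx_k^{-1})_k$ converges uniformly to a homeomorphism;
\item\label{fam-c} if $(y_kx_k^{-1})_k$ converges uniformly to some map, then $f_y$ is a Becker limit of $f_x$.
\end{enumerate-(a)}
\end{thm}

\begin{proof}
Fix a nonempty open $\mathcal U_0\subseteq C(\T,S^3)$ and dense open subsets $\mathcal U_k$ of $\mathcal U_0$ with $\bigcap_k\mathcal U_k\subseteq\mathcal A$. For a tube $\tau$, let $\mathcal N(\tau,\eta)$ be the closed set of all loops $\tau\gamma$, where $\gamma\colon\T\to V$ has drift at most $\eta$. Choose finite sets $\Lambda_k\subseteq\T$, with at least three points, such that every $u\in F_k$ maps each component of $\T\setminus\Lambda_k$ to an arc of length less than $1/k$.

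We construct a knotted tube $\tau_0$, patterns $\pi_k$ and numbers $0<\eta_k<1/4$. We put $\tau^x_0=\tau_0$ and
\[
\tau^x_k=\tau^x_{k-1}\,\hat x_k\,\pi_k\,\hat x_k^{-1},
\]
so that there are only finitely many tubes $\tau^x_k$ for each $k$. We require:
\begin{enumerate-(i)}
\item\label{c1} $\mathcal N(\tau^x_k,\eta_k)\subseteq\mathcal U_k$;
\item\label{c2} the slices of $\tau^x_k$ over arcs of length $2\eta_k$ have diameter less than $2^{-k}$;
\item\label{c3} for $k\geq1$, both $\eta_k$ and the drift of $\hat x_k\pi_k\hat x_k^{-1}$ are at most $\eta_{k-1}/2$.
\end{enumerate-(i)}
For $\tau_0$ take a thin tube around a smooth nontrivial knot in $\mathcal U_0$.

At stage $k$, choose $0<\nu<1/4$ so that the members of $F_k$ send points at distance at most $\nu$ to points at distance at most $\eta_{k-1}/2$. Apply Lemma~\ref{lem:neckpattern} to $\Lambda_k$, $\nu$ and the tubes $\tau^x_{k-1}\hat x_k$. This gives a pattern $\beta$ and necklaces with beads $B^x_{k,a}$, for $a\in\Lambda_k$.

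Let $\mathcal W$ be the nonempty open set of loops in $\beta(\Int V)$ of drift less than $\nu$. Each of the finitely many maps
\[
R_x(\gamma)=\tau^x_{k-1}\,\hat x_k\,\gamma\,x_k^{-1}
\]
is an open embedding of $\mathcal W$ into $\mathcal U_0$. So there is a smoothly embedded $\gamma\in\mathcal W$ with $R_x(\gamma)\in\mathcal U_k$ for all $x$ at once. Let $\pi_k$ parametrize a tubular neighborhood of $\gamma$ in $\beta(\Int V)$, with $\pi_k(0,t)=\gamma(t)$. The core of $\tau^x_k$ is $R_x(\gamma)$. Hence \ref{c1}--\ref{c3} hold if this neighborhood is thin enough and $\eta_k$ is small enough.

The closed sets $\mathcal N(\tau^x_k,\eta_k)$ decrease, and their diameters tend to $0$. Let $f_x$ be their common point. Then $f_x\in\mathcal A$, the map $x\mapsto f_x$ is continuous, and
\begin{equation}\label{eq:close}
d(\tau^x_k,f_x\theta)<2^{-k}.
\end{equation}
In particular $K_{f_x}=\bigcap_k\tau^x_k(V)$. Moreover, by~\ref{c2},
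\begin{equation}\label{eq:beads}
B^x_{k,a}\text{ lies within }2^{1-k}\text{ of }f_x(x_k(a)).
\end{equation}

Now fix $x,y$. Put $u_0=\id$ and $u_k=y_kx_k^{-1}$, and choose lifts $\tilde u_k\colon\R\to\R$. If $(u_k)_k$ converges uniformly, choose the lifts so that they converge too. Define $\psi_k\in\Homeo(V)$ by
\[
\psi_k(z,t)=\big(z,\ (1-\lambda)\tilde u_k(t)+\lambda\tilde u_{k-1}(t)\big),\qquad\lambda=\max\{0,2|z|-1\}.
\]
Thus $\psi_k=\hat u_{k-1}$ on $\partial V$, and $\psi_k=\hat u_k$ where $|z|\leq1/2$. Let $\Psi$ be the identity outside $\tau_0(V)$, and let
\[
\Psi=\tau^y_{k-1}\psi_k(\tau^x_{k-1})^{-1}\quad\text{on}\quad\tau^x_{k-1}(V)\setminus\Int\tau^x_k(V).
\]
On $\tau^x_k(\partial V)$ both applicable formulas give $\tau^y_k\hat u_k(\tau^x_k)^{-1}$. So $\Psi$ is a homeomorphism $M_{f_x}\to M_{f_y}$, which proves~\ref{fam-a}. Notice that $\Psi(B^x_{k,a})=B^y_{k,a}$.

Suppose that $u_k\to q$ uniformly. Then $\theta\psi_k\to q\theta$ uniformly. By \eqref{eq:close}, $\Psi$ extends to a continuous map $\bar\Psi\colon S^3\to S^3$ with $\bar\Psi f_x=f_yq$. If $q$ is a homeomorphism, so is $\bar\Psi$, and this gives one direction of~\ref{fam-b}.

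For general $q$, let $\varphi_n\in\Homeo(S^3)$ agree with $\Psi$ outside $\tau^x_n(V)$ and with $\tau^y_n\hat u_n(\tau^x_n)^{-1}$ on $\tau^x_n(V)$. By \eqref{eq:close}, $\varphi_n\to\bar\Psi$ uniformly. Therefore $\varphi_m\varphi_n^{-1}\to\id$ and $u_mu_n^{-1}\to\id$. Both $\varphi_nf_x$ and $f_yu_n$ tend to $f_yq$, so $\varphi_nf_xu_n^{-1}\to f_y$. This proves~\ref{fam-c}.

Finally, suppose that $\varphi f_x=f_yh$ for homeomorphisms $\varphi$ and $h$. Apply Proposition~\ref{prop:pinned} to $\varphi\Psi^{-1}\in\Homeo(M_{f_y})$. For all large $k$ and all $a\in\Lambda_k$, we get that $\varphi(B^x_{k,a})$ meets $B^y_{k,a}$. By \eqref{eq:beads} and uniform continuity of $\varphi$ and $f_y^{-1}$,
\[
\max_{a\in\Lambda_k}d\big(h(x_k(a)),y_k(a)\big)\to0.
\]
By the choice of $\Lambda_k$ this yields $d(hx_k,y_k)\to0$, that is, $u_k\to h$ uniformly.
\end{proof}

\begin{cor}\label{cor:c0}
For every non-meager Borel $\mathcal A\subseteq\Emb$ we have $c_0\leq_B{\equiv}\rest\mathcal A$, via knots with pairwise homeomorphic complements. Hence ${\equiv}\rest\mathcal A$ is neither classifiable by countable structures nor potentially $\mathbf{\Sigma}^0_3$.
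\end{cor}

\begin{proof}
Let $F_k=\{\id\}$ for even $k$. For odd $k$, let $F_k$ consist of the rotations by multiples of $1/k$. Given $w\in[0,1/2]^\N$, let $x_{2n+1}$ be the rotation by $\lfloor(2n+1)w_n\rfloor/(2n+1)$. Because of the even coordinates, the only possible limit in Theorem~\ref{thm:family}\ref{fam-b} is the identity. So $w\mapsto f_x$ is a Borel reduction of $c_0$ on $[0,1/2]^\N$. The rest follows from Theorem~\ref{thm:c0facts}.
\end{proof}

\begin{cor}\label{cor:cli}
If $\mathcal A\subseteq\Emb$ is a non-meager Borel set, then ${\equiv}\rest\mathcal A$ is not classifiable by CLI actions.
\end{cor}

\begin{proof}
Otherwise, let $X_0$ be as in Corollary~\ref{cor:LPlocal}. Take orientation-preserving diffeomorphisms $u_k$ converging uniformly to a map which collapses an arc. Apply Theorem~\ref{thm:family} to $X_0$ and $F_k=\{\id,u_k\}$, and consider $x=(\id)_k$ and $y=(u_k)_k$. Then $f_x,f_y\in X_0$ and $f_y$ is a Becker limit of $f_x$. But $f_x\not\equiv f_y$, a contradiction.
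\end{proof}

\section{The classification of generic knots}\label{sec:upper}

Fix $f,g\in\Gen$. We say that a homeomorphism $\varphi$ of $S^3$ has \textbf{type} $(\e,r,h)$ if
\[
d(p,f(t))\leq r\implies d\big(\varphi(p),g(h(t))\big)<\e,
\]
and that it \textbf{clears} a compact $C\subseteq M_f$ if $\varphi(C)\cap K_g=\emptyset$. Both conditions are open in $\varphi$, so we can always take $\varphi$ to be a diffeomorphism.

\subsection{Gluing along a necklace}

By Lemma~\ref{lem:rigid}, two approximations place the beads of a necklace in isotopic positions. An isotopy between them could, however, drag points a long way along the knot. The next lemma shows that the whole necklace can be matched by a small homeomorphism.

\begin{lem}\label{lem:gluing}
For every $\e>0$ there is $\delta>0$ with the following property. For all $r>0$ and $h_1\in\Homeo(\T)$ there are solid tori $T\supseteq T^+$, surrounding $f$ and lying in the $r$-neighborhood of $K_f$, such that the following holds.

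Let $\varphi_1,\varphi_2$ be diffeomorphisms of types $(\delta,r,h_1)$ and $(\delta,r,h_2)$, both clearing $\Ext T^+$. Let $U\subseteq\Int\varphi_1(T^+)\cap\Int\varphi_2(T^+)$ be a solid torus with $K_g\subseteq\Int U$. Then:
\begin{enumerate-(a)}
\item\label{glue-a} $d(gh_1,gh_2)<\e$;
\item\label{glue-b} there is $\kappa\in\Homeo(S^3)$, equal to the identity on $U$, such that $d(\kappa,\id)<\e$, $\kappa\varphi_2(T)=\varphi_1(T)$, and $\kappa\varphi_2=\varphi_1$ on $\partial T$.
\end{enumerate-(a)}
\end{lem}

Such a solid torus $U$ always exists, because $g\in\Gen$.

\begin{proof}
Choose a multiple $m\geq12$ of $6$ such that $g$ maps arcs of length $6/m$ to sets of diameter less than $\e/40$. Put $\eta=1/(100m)$. Let $\sigma$ be an $s$-tube for $g$, with $s<\min\{\eta,\e/100\}$ so small that $\sigma$ is knotted. Its slices over arcs of length $6/m$ have diameter less than $\e/20$. Put $\vartheta=\theta\sigma^{-1}$, and choose $\delta$ so that
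\[
d(p,g(t))<\delta\implies p\in\sigma(\Int V)\ \text{ and }\ d(\vartheta(p),t)<2\eta.
\]

Let $r$ and $h_1$ be given. We assume that $h_1$ preserves orientation, as the other case is symmetric. Choose rational points $a_j$ with $d(h_1(a_j),j/m)<\eta$, and a $(\Lambda,r)$-necklace for $f$ with $\Lambda=\{a_j\mid j\in\Z/m\}$. Set $T=T^2$ and $T^+=T^3$.

Let $\varphi_1,\varphi_2,U$ be as in the statement, and put $Y=\Ext U$ and $X_0=\Ext\sigma(V)$. The solid tori $U$ and $\varphi_i(T^l)$ contain $K_g$ and lie in $\sigma(\Int V)$, so they all surround $g$. Hence $\varphi_1(\Ext T^3)$ and $\varphi_2(\Ext T^3)$ are subexteriors of $Y$ containing $X_0$. By Lemma~\ref{lem:rigid}\ref{rigid-a}, the beads $\varphi_1(B_j)$ and $\varphi_2(B_j)$ are isotopic and intersect. It follows that $d(h_2(a_j),j/m)<5\eta$ for every $j$, which gives~\ref{glue-a}. It also follows that, for $i=1,2$, the values of $\vartheta$ on $\varphi_i(B_j)$ and $\varphi_i(A_j)$ are within $7\eta$ of $j/m$ and $[j/m,(j+1)/m]$, respectively.

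For an open arc $I$ of length less than $1$, call $\Int Y\cap\sigma(\Int D\times I)$ the \emph{window} over $I$. The complement of $\sigma(\Int D\times I)$ is connected and meets $\Int U$. Therefore:
\begin{equation}\tag{$\dagger$}\label{eq:window}
\begin{minipage}{10.5cm}
A compact connected $3$-submanifold of $Y$ whose boundary lies in a window is contained in that window.
\end{minipage}
\end{equation}
In particular, every sphere in a window bounds a ball there. Let $W^0_j$, $W_j$ and $\Omega_j$ be the windows over the open $10\eta$-neighborhoods of
\[
\{j/m\},\qquad[j/m,(j+1)/m],\qquad[(j-2)/m,(j+3)/m],
\]
respectively. The windows $W_j$ and $W_k$ are disjoint unless $|j-k|\leq1$. The windows $\Omega_k$, for $k$ in a fixed residue class modulo $6$, are pairwise disjoint.

We now modify $\varphi_2$, keeping its name, in fifteen rounds. Each round is supported in $\Int Y$, and every point that it moves stays within a single $\Omega_k$. So each round moves points by less than $\e/20$, and their composition will be $\kappa$.

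\smallskip
\emph{Matching the beads (one round).} By Lemma~\ref{lem:facts}\ref{facts-b}, an isotopy in $W^0_j$ moves $\partial\varphi_2(B_j)$ off $\varphi_1(B_j)$. The two beads cannot become disjoint, so now $\varphi_1(B_j)\subseteq\Int\varphi_2(B_j)$. Beads are hyperbolic, so the region between their boundaries is a collar. Thus we can arrange that $\varphi_2(B_j)=\varphi_1(B_j)$. From now on, ``bead'' refers to these common images, which all later rounds preserve.

Put $A'_j=\varphi_2(A_j)$ and $A''_j=\varphi_1(A_j)$. These annuli lie in $W_j$, which meets only the beads with indices $j$ and $j+1$. Their boundary curves are meridians of these beads. As part of the same round, we make the boundary curves disjoint and the annuli transverse. The core of each annulus generates $H_1(Y)$. So every circle of intersection is either trivial in both annuli or a core of both.

\smallskip
\emph{Hulls.} Consider a connected union of some bead boundaries and some of the annuli joining them, in which all circles of intersection are cores. Its regular neighborhood in the complement of the open beads is a circle bundle in which the annuli are vertical. The fibres generate $H_1(Y)$, so they can be coherently oriented. For the same reason, they are longitudes of every complementary region which is a solid torus in $Y$.

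Add all these solid tori, and call the result the \emph{hull} of the union. It has the form $P\times S^1$. The surface $P$ is planar, since every torus in $S^3$ separates. No boundary torus of the hull lies in a ball of $Y$ or bounds a solid torus in $Y$. Hence these tori are incompressible, and the hull is $\pi_1$-injective in $Y$.

\begin{claim}\label{claim:annuli}
The annuli $A'_j$ and $A''_j$ are isotopic in the complement of the open beads, with their boundaries allowed to slide.
\end{claim}

\begin{proof}[Proof of the Claim]
For this argument only, remove the trivial circles of $A'_j\cap A''_j$ by an isotopy in $W_j$. Form the hull of these two annuli and the boundaries of the beads $j$ and $j+1$.

Suppose that the hull has a complementary region $R$ other than the two beads and the region containing $U$. Then $R$ is a subexterior, and $R\subseteq W_j$ by \eqref{eq:window}. So $R$ is disjoint from all the beads and from $X_0\subseteq\varphi_1(\Ext T^1)$. Its boundary contains a fibre, which is homotopic to a meridian of $\varphi_1(T^2)$. This contradicts Lemmas~\ref{lem:rigid}\ref{rigid-b} and~\ref{lem:facts}\ref{facts-a}.

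Hence $P$ is a pair of pants. In a pair of pants, any two embedded arcs joining the same two distinct boundary circles are isotopic.
\end{proof}

\emph{Removing trivial circles (six rounds).} We keep the following condition, which holds at present:
\begin{equation}\tag{$*$}\label{eq:local}
A'_j\subseteq W_{j-1}\cup W_j\cup W_{j+1},\quad\text{and}\quad A'_j\cap A''_k=\emptyset\ \text{ unless }\ |j-k|\leq1.
\end{equation}
Fix $k$. A trivial circle which is innermost on $A''_k$ bounds a disk $\Delta''\subseteq A''_k$ and a disk $\Delta'$ in some $A'_j$. By \eqref{eq:local} and \eqref{eq:window}, the sphere $\Delta'\cup\Delta''$ bounds a ball in $\Omega_k$. This ball contains no bead, and hence no other part of $\bigcup_lA'_l$. Push $\Delta'$ across it, to a disk parallel and close to $\Delta''$. The move creates no new intersection with any $A''_l$, and it preserves \eqref{eq:local}.

By repeating it, we remove all trivial circles from $A''_k$ by an isotopy supported in $\Omega_k$. Treating one residue class of $k$ modulo $6$ in each round, we remove all trivial circles in six rounds.

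\smallskip
\emph{Matching the annuli (seven rounds).} Let $P\times S^1$ be the hull of all the annuli and all the bead boundaries. Let $\alpha'_j,\alpha''_j$ be the arcs in $P$ under $A'_j,A''_j$. By Claim~\ref{claim:annuli} and $\pi_1$-injectivity of the hull, $\alpha'_j$ and $\alpha''_j$ are homotopic in $P$ with sliding endpoints. Hence they are isotopic. In particular, every $\alpha'_j$ can be isotoped off every $\alpha''_k$.

Fix $k$, and suppose that $\bigcup_j\alpha'_j$ meets $\alpha''_k$. By the bigon criterion for arcs \cite[\S1.2]{FM12}, they form a bigon, or a half-bigon with one side on a bead. Take an innermost one. The solid torus over it has its boundary in $\Omega_k$ by \eqref{eq:local}, so it lies in $\Omega_k$. Push the relevant $A'_j$ across this solid torus, extending the isotopy into a collar of the bead in the case of a half-bigon. The new part of $A'_j$ is parallel and close to a part of $A''_k$. So again no intersection is created and \eqref{eq:local} persists. As before, six rounds remove all intersections.

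Now $\alpha'_j$ and $\alpha''_j$ are disjoint and isotopic. Together with two arcs of $\partial P$, they bound a rectangle. No other arc enters this rectangle, since it could neither leave it nor have both endpoints in it. So the rectangles are pairwise disjoint, and the solid torus over the $j$-th one lies in $\Omega_j$. One more round gives $A'_j=A''_j$ for all $j$.

\smallskip
\emph{Matching the boundary maps (one round).} The union of the beads and the annuli has two complementary regions, and for $i=1,2$ the one containing $K_g$ is $\Int\varphi_i(T)$. Thus $\chi=\varphi_1^{-1}\varphi_2$ preserves $T$, each $B_j$ and each $A_j$. Since the beads are exteriors of chiral knots, $\chi$ preserves the orientation of $S^3$.

The torus $\partial T$ is divided into the $2m$ annuli $A_j$ and $B_j\cap T$, and $\chi$ preserves each of them. So it preserves each dividing circle, with its orientation. It also preserves the longitude, because it extends to $\Ext T$. Hence $\chi$ acts trivially on $H_1(\partial T)$, and it lifts to the infinite cyclic cover of $\partial T$ which unwraps the meridian.

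Deform this lift linearly to the identity on the lines over the dividing circles, and extend the deformation equivariantly. Afterwards $\chi$ is the identity on the dividing circles and has no twist in any annulus. We conclude that $\chi\rest\partial T$ is isotopic to the identity through maps preserving each of the $2m$ annuli. The image of each annulus under $\varphi_1$ lies in some $W_j$. Performing this isotopy in a thin bicollar of $\varphi_1(\partial T)$ is the last round, and it completes the proof of~\ref{glue-b}.
\end{proof}

\subsection{From approximations to homeomorphisms}

The definition of $\sqsubseteq$ controls one scale at a time. We first show that two scales can be controlled together.

\begin{lem}\label{lem:twoscales}
Suppose that $f\sqsubseteq g$. For every $\e>0$ there are $r,h$ such that for every $\e'>0$ there are $r',h'$ with the following property. Each compact $C\subseteq M_f$ is cleared by a diffeomorphism which has both types $(\e,r,h)$ and $(\e',r',h')$.
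\end{lem}

\begin{proof}
Take $\delta\leq\e/6$ as in Lemma~\ref{lem:gluing} for $\e/3$. Let $r,h$ witness $f\sqsubseteq g$ for $\delta$. We may assume that $\e'\leq\delta$. Let $r_0\leq r$ and $h'$ witness $f\sqsubseteq g$ for $\e'$. Let $T,T^+$ be given by Lemma~\ref{lem:gluing} for $r_0$ and $h$. Choose $r'\leq r_0$ so that $T$ contains the closed $r'$-neighborhood of $K_f$.

Given $C\supseteq\Ext T^+$, take $\varphi_1$ of type $(\delta,r,h)$ and $\varphi_2$ of type $(\e',r_0,h')$, both clearing $C$. Let $\kappa$ be as in Lemma~\ref{lem:gluing}. Define
\[
\varphi=\kappa^{-1}\varphi_1\ \text{ on }\Ext T,\qquad\varphi=\varphi_2\ \text{ on }T.
\]
This is a homeomorphism of type $(\e',r',h')$. It clears $C$, because $\varphi(\Ext T)=\varphi_2(\Ext T)$.

Now let $d(p,f(t))\leq r$. If $p\notin T$, then $d(\varphi(p),gh(t))<\delta+\e/3$. If $p\in T$, choose $s$ with $d(p,f(s))\leq r_0$. Passing from $\varphi_2(p)$ to $gh(t)$ through $gh'(s)$, $gh(s)$ and $\varphi_1(p)$, we get $d(\varphi(p),gh(t))<3\delta+\e/3$. So $\varphi$ also has type $(\e,r,h)$. Finally, approximate it by a diffeomorphism.
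\end{proof}

\begin{prop}\label{prop:limit}
If $f\sqsubseteq g$, then there are continuous maps $\Phi\colon S^3\to S^3$ and $q\colon\T\to\T$ such that $\Phi f=gq$ and $\Phi$ maps $M_f$ homeomorphically onto $M_g$.
\end{prop}

\begin{proof}
Let $\delta_i\leq2^{-i}$ be given by Lemma~\ref{lem:gluing} for $2^{-i}$. Let $r_i,h_i$ be given by Lemma~\ref{lem:twoscales} for $\delta_i$. We choose numbers $r'_i\leq\min\{r_i,2^{-i}\}$, maps $h'_i$, solid tori $T_i\supseteq T_i^+$ and diffeomorphisms $\varphi_i$ such that:
\begin{enumerate-(i)}
\item $T_i,T_i^+$ are given by Lemma~\ref{lem:gluing} for $2^{-i}$, $r'_i$ and $h'_i$;
\item $\varphi_i$ has type $(\delta_i,r'_i,h'_i)$ and clears $\Ext T_i^+$;
\item $\varphi_{i+1}$ also has type $(\delta_i,r_i,h_i)$;
\item $T_{i+1}\subseteq\Int T_i^+$ and $\varphi_{i+1}(T_{i+1})\subseteq\Int\varphi_i(T_i^+)$.
\end{enumerate-(i)}
Start with $h'_1=h_1$. Given $\varphi_i$, choose $\e'\leq\delta_{i+1}$ so that $\Int\varphi_i(T_i^+)$ contains the $\e'$-neighborhood of $K_g$. Lemma~\ref{lem:twoscales}, applied with $\delta_i$ and $\e'$, gives $r'$ and $h'$. Put $h'_{i+1}=h'$, and take $r'_{i+1}\leq r'$ small enough for the required bound and for the first half of (iv). Then choose $T_{i+1},T^+_{i+1}$ by (i). Last, choose $\varphi_{i+1}$ of both types, clearing $\Ext T^+_{i+1}$.

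Apply Lemma~\ref{lem:gluing} to $\varphi_i$, $\varphi_{i+1}$ and $U=\varphi_{i+1}(T_{i+1})$, obtaining $\kappa_i$. Define $\Phi=\varphi_1$ on $\Ext T_1$, and
\[
\Phi=\kappa_i\varphi_{i+1}\quad\text{on}\quad T_i\setminus\Int T_{i+1}.
\]
The $i$-th formula gives $\varphi_i$ on $\partial T_i$ and $\varphi_{i+1}$ on $\partial T_{i+1}$. Its image is $\varphi_i(T_i)\setminus\Int\varphi_{i+1}(T_{i+1})$. Since $\bigcap_iT_i=K_f$ and $\bigcap_i\varphi_i(T_i)=K_g$, the map $\Phi$ is a homeomorphism $M_f\to M_g$.

Lemma~\ref{lem:gluing}\ref{glue-a} gives $d(gh'_i,gh_i)<2^{-i}$. The two types of $\varphi_{i+1}$ give $d(gh_i,gh'_{i+1})<\delta_i+\delta_{i+1}$. Hence $(gh_i)_i$ converges uniformly to a map of the form $gq$. Each $p\in T_i\setminus\Int T_{i+1}$ lies within $r'_i$ of some $f(t)$, and then
\[
d(\Phi(p),gh_i(t))<\delta_i+2^{-i}.
\]
So setting $\Phi(f(t))=g(q(t))$ extends $\Phi$ continuously to $S^3$.
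\end{proof}

\begin{thm}\label{thm:classification}
For all $f,g\in\Gen$, we have $f\equiv g$ if and only if $f\sqsubseteq g$ and $g\sqsubseteq f$.
\end{thm}

\begin{proof}
If $\varphi f=gh$ for homeomorphisms $\varphi,h$, then $\varphi$ witnesses $f\sqsubseteq g$ and $\varphi^{-1}$ witnesses $g\sqsubseteq f$.

Conversely, let $\Phi,q$ and $\Phi',q'$ be given by Proposition~\ref{prop:limit} for the two directions. The map $\Psi=\Phi'\Phi$ is continuous on $S^3$, restricts to a homeomorphism of $M_f$, and satisfies $\Psi f=fq'q$. Fix a rational $a\in\T$, and consider $(\Lambda,r)$-necklaces for $f$ with $a\in\Lambda$. By Proposition~\ref{prop:pinned}, for small $r$ the bead at $a$ contains a point $p$ together with $\Psi(p)$. Letting $r\to0$, we get $\Psi(f(a))=f(a)$.

Thus $q'q=\id$, and symmetrically $qq'=\id$. So $\Phi$ is a continuous bijection of $S^3$ carrying $K_f$ onto $K_g$.
\end{proof}

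\subsection{Complexity}

\begin{cor}\label{cor:upper}
The relation ${\equiv}\rest\Gen$ is $\mathbf{\Pi}^0_4$, and it is potentially $\mathbf{\Pi}^0_3$.
\end{cor}

\begin{proof}
Let $\e,r$ range over the positive rationals, and let $f^*$ and $h$ range over countable dense subsets of $C(\T,S^3)$ and $\Homeo(\T)$. Let $C$ range over the finite unions of closures of sets from a countable base of $S^3$. Denote by $\mathcal O(\e,r,f^*,h,C)$ the open set of those $g$ for which some $\varphi\in\Homeo(S^3)$ satisfies $\varphi(C)\cap K_g=\emptyset$ and
\[
d(p,f^*(t))\leq2r\implies d(\varphi(p),g(h(t)))<\e.
\]
By the triangle inequality, $f\sqsubseteq g$ if and only if
\[
\forall\e\ \exists r,f^*,h\ \Big[d(f,f^*)<r\ \wedge\ \forall C\,\big(C\cap K_f=\emptyset\Rightarrow g\in\mathcal O(\e,r,f^*,h,C)\big)\Big].
\]
This is a $\mathbf{\Pi}^0_4$ condition. It is built from countably many open sets, each depending on $f$ alone or on $g$ alone. In a finer Polish topology on $\Gen$ which makes all of them clopen, the condition is $\mathbf{\Pi}^0_3$. Now apply Theorem~\ref{thm:classification}.
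\end{proof}

\begin{cor}\label{cor:exact}
Let $\mathcal A\subseteq\Gen$ be a non-meager Borel set. Then ${\equiv}\rest\mathcal A$ is potentially $\mathbf{\Pi}^0_3$ and is not potentially $\mathbf{\Sigma}^0_3$. Moreover, it is $\leq_B$-incomparable with $\iso$.
\end{cor}

\begin{proof}
Combine Corollaries~\ref{cor:c0} and~\ref{cor:upper} with the fact that $\iso$ is not Borel.
\end{proof}

\section{Open Problems}

The main question left open concerns arbitrary knots. Corollary~\ref{cor:upper} shows that a positive answer would have to use knots outside $\Gen$.

\begin{question}
Is $\equiv$ complete for orbit equivalence relations of Polish group actions? Is the orbit equivalence relation of $\ell^1$ on $\R^\N$ Borel reducible to $\equiv$?
\end{question}

We have determined the potential Borel class of ${\equiv}\rest\Gen$, but not its degree under $\leq_B$. By Corollaries~\ref{cor:c0} and~\ref{cor:cli}, it lies strictly above $c_0$. The proof of strictness uses reparametrizations of the circle in an essential way.

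\begin{question}
Consider the action of $\Homeo(S^3)$ alone on $\Gen$-knots, which identifies $f$ with $\varphi f$. Is the resulting equivalence relation on $\Gen$ Borel reducible to $c_0$?
\end{question}

Finally, one can ask for generic versions of the results on proper arcs in \cite{IMMW23}.

\begin{question}
Does the mutual subarc relation coincide with equivalence on a comeager set of proper arcs? Does the analogue of Theorem~\ref{thm:classification} hold there?
\end{question}

\end{document}
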